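\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\eps}{\varepsilon}

\title{The Exact Tur\'an Number of the Tight 5-Cycle Minus an Edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C_5^-$ be the $3$-graph with edges $123,234,345,451$. We determine $\ex(C_5^-,n)$ for every $n$ and show that the extremal $3$-graph is unique. For all $n\ge 9$, it is a balanced blow-up of an edge with an extremal $3$-graph in each part. This answers a question of Lidick\'y, Mattes and Pfender.
\end{abstract}

\section{Introduction}

The \emph{extremal number} $\ex(H,n)$ of a $3$-graph $H$ is the largest number of edges in an $H$-free $3$-graph on $n$ vertices. Even the \emph{Tur\'an density} $\pi(H)=\lim \ex(H,n)/\binom n3$ is known in few cases, see Keevash~\cite{Keevash}. Results for every $n$ are rarer still. Examples are the Fano plane~\cite{BR} and $F_{3,3}$~\cite{GH}.

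Tight cycles lead to iterated extremal constructions~\cite{KLP,BLLP2}, and so do the tight cycles minus an edge $C_\ell^-$, whose edges are the consecutive triples of $12\ldots\ell1$. Balogh and Luo~\cite{BL} proved that $\pi(C_\ell^-)=\frac14$ for large $\ell$ not divisible by $3$. Lidick\'y, Mattes and Pfender~\cite{LMP}, and independently Bodn\'ar, Le\'on, Liu and Pikhurko~\cite{BLLP}, used flag algebras to extend this to all such $\ell\ge5$.

Call a $3$-graph a \emph{blow-up of an edge} if its vertices split into three parts so that all triples meeting the three parts are edges, and all other edges lie inside parts. It is \emph{balanced} if the part sizes differ by at most one.

\begin{theorem}[\cite{LMP}]\label{old}
For $\ell\ge5$ not divisible by $3$ and sufficiently large $n$, every extremal $C_\ell^-$-free $3$-graph on $n$ vertices is a balanced blow-up of an edge.
\end{theorem}

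The recursion in Theorem~\ref{old} stops at an unspecified order. It therefore determines the extremal number only up to $O(n)$, even for large $n$. For the same reason, an exact result has to cover the small orders as well.

Let $J_n$ be the complete $3$-graph for $n\le4$. For $5\le n\le8$, let it be the \emph{star}, which consists of all triples through one vertex. For $n\ge9$, let $J_n$ be the blow-up of an edge whose parts induce $J_i,J_j,J_k$, where
\[
i=\lfloor\tfrac n3\rfloor,\qquad j=\lfloor\tfrac{n+1}3\rfloor,\qquad k=\lfloor\tfrac{n+2}3\rfloor .
\]
Since $C_5^-$ is tightly connected and not $3$-partite, a blow-up of an edge with $C_5^-$-free parts is $C_5^-$-free. An exhaustive search gave the following.

\begin{proposition}[\cite{LMP}]\label{eight}
For $n\le8$, $J_n$ is the unique extremal $C_5^-$-free $3$-graph on $n$ vertices.
\end{proposition}

Lidick\'y, Mattes and Pfender asked whether this holds for all $n$. We show that it does.

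\begin{theorem}\label{main}
For every $n$, $J_n$ is the unique $C_5^-$-free $3$-graph on $n$ vertices with the maximum number of edges.
\end{theorem}

Thus, for $\ell=5$, Theorem~\ref{old} holds for all $n\ge9$, and $9$ is best possible. We do not treat $\ell\ge7$.

\begin{theorem}\label{exno}
For $n\ge3$ we have $\ex(C_5^-,n)=\frac1{24}(n^3+8n-2\Delta_n)$, where
\[
(\Delta_3,\dots,\Delta_8)=(13.5,\ 0,\ 10.5,\ 12,\ 19.5,\ 36),
\]
and, for $n\ge9$ and $i,j,k$ as above,
\[
\Delta_n=\Delta_i+\Delta_j+\Delta_k+\begin{cases}0,&\text{if }3\mid n,\\ 3j,&\text{if }3\nmid n.\end{cases}
\]
\end{theorem}

A related result for all $n$ is the recent computer-assisted proof by Hou and Zhao~\cite{HZ} of the Erd\H os--Hajnal conjecture on ordered rainbow triangles, where an iterated blow-up of an edge is also extremal. Our proof uses no flag algebras, and Proposition~\ref{eight} is its only computer input.

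Section~\ref{methods} sets up a discharging argument, which we complete in Section~\ref{mainlemma}. It produces one pair of vertices from which we recover the three parts in Section~\ref{partition}. The theorems are proved in Section~\ref{proofs}.

\section{Discharging Methods}\label{methods}

Let $G$ be a $C_5^-$-free $3$-graph on $n$ vertices. Write $N(uv)$ for the set of vertices forming an edge with $uv$, and $d(uv)=|N(uv)|$ for the codegree. Let $x_+=\max(x,0)$. Numerical lower bounds are rounded down.

\subsection{Witnesses}

A \emph{witness at $u$} of a triple $uvw$ is a vertex of $N(uv)\cap N(uw)$. If $x$ is a witness at $u$ and $y\ne x$ is a witness at $v$, then $wxuvyw$ is a $C_5^-$. Hence
\begin{equation}\label{W}
\text{a triple with witnesses at two of its vertices has only one witness,}
\end{equation}
and that vertex is a witness at all three vertices.

A non-edge is \emph{empty} if it has no witness, \emph{closed} if it has a witness at all three vertices, and \emph{proper} otherwise. A proper triple has all its witnesses at one vertex, its \emph{tip}. The two pairs containing the tip are its \emph{legs}, and the third pair is \emph{dominated}. A pair $P$ is a leg of $\sigma(P)$ proper triples and lies in $\tau(P)$ closed triples. Put
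\[
s(P)=1+d(P)+\sigma(P)+\tau(P).
\]
We call $P$ \emph{full} if $s(P)=n-1$, that is, if $P$ is not dominated and lies in no empty triple.

An edge without witnesses is \emph{clean}. A full pair lying only in clean edges is \emph{perfect}. An edge with a witness at all three vertices lies in a unique $K_4$. By~\eqref{W}, a vertex outside a $K_4$ forms an edge with at most one of its pairs.

The remaining edges are \emph{dirty}. A dirty edge $e=uvw$ has $t\ge1$ witnesses, all at one vertex, say $u$. Adapting terminology from~\cite{PSS}, we call $u$ its \emph{apex}, $vw$ its \emph{base}, and $uv,uw$ its \emph{spokes}. Its \emph{type} is $(a;p,q;t)$, where
\[
a=d(vw),\qquad b=d(uw)=p+t,\qquad c=d(uv)=q+t .
\]
Exactly $r=n-a-p-q-t$ vertices lie in none of $N(uv),N(uw),N(vw)$. We call $e$ \emph{thin} if $a=1$.

For each witness $x$ of $e$, the triple $vwx$ is closed, and $uvx,uwx$ are dirty with apex $u$. These two edges are \emph{siblings} of $e$. Note that $\tau(P)$ is the sum of $t$ over the dirty edges with base $P$.

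\begin{proposition}\label{sib}
The sets $N(vx)\setminus\{u\}$ and $N(wx)\setminus\{u\}$ are disjoint from each other and from $N(uv)\cup N(uw)\cup N(vw)$. In particular, $r\ge d(vx)+d(wx)-2$.
\end{proposition}
\begin{proof}
Let $z\in N(wx)\setminus\{u\}$. If $z\in N(vx)\cup N(vw)$, then $z$ is a second witness of $vwx$. If $z\in N(uw)$, it is a witness of $uwx$ at $w$. If $z\in N(uv)$, then $uwz$ has the witnesses $v$ at $u$ and $x$ at $w$. Each case is impossible.
\end{proof}

\subsection{Charges}

Until Section~\ref{proofs}, let $n\ge13$. Give charge $3$ to each triple, $\frac72$ to each pair, and $\frac92$ to each vertex. The total is
\begin{equation}\label{total}
\tfrac12(n^3+8n)+\tfrac12\tbinom n2 .
\end{equation}
We use the decreasing functions
\[
h(x)=\frac3{2x}-\frac1{4x^2},\quad \tilde h(x)=h(x)-\frac1{2x},\quad k(x)=\frac3x-\frac1{x^2},\quad \lambda(x)=(x-1)\bigl(h(x-1)-h(x)\bigr).
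\]
We have
\begin{equation}\label{hid}
m\bigl(h(m)-h(D)\bigr)=\frac{D-m}{D}\Bigl(\frac32-\frac1{4m}-\frac1{4D}\Bigr),
\end{equation}
and the same holds for $\tilde h$ with $1$ in place of $\frac32$. In particular, $\lambda(2)=\frac9{16}$, $\lambda(3)=\frac{31}{72}$, $\lambda(4)=\frac{65}{192}$, and $\lambda(a)\ge1.29/a$ for $a\ge3$.

A proper triple with $m$ witnesses gives $mh(m)$ to each leg, and the remaining $\frac1{2m}$ to its dominated pair. The latter payments, together with the charges of the vertices and the empty triples, form the \emph{reserves} of the pairs.

Call $P$ \emph{small} if $3\le s(P)\le10$, and either $\sigma(P)\le2$ or $P$ lies in a $K_4$. Let
\[
\beta(P)=\bigl(9-\tfrac32\sigma(P)\bigr)_+/s(P).
\]

\begin{lemma}\label{reserve}
The reserves can be distributed so that each full pair gets at least $\beta(P)$, each other pair at least $1$, and each small pair at least $1+\beta(P)$. Moreover, a pair that is not small gets $1$ from each empty triple containing it.
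\end{lemma}
\begin{proof}
Let $uv$ be dominated. If $uvz$ is proper with tip $z$ and witness $x$, then $uvx$ is proper with tip $x$ and witness $z$. This defines a graph on these tips, in which the degree of $z$ is the number of witnesses of $uvz$. It is triangle-free by~\eqref{W}. By Mantel's theorem and convexity, its reciprocal degrees sum to at least $2$. So $uv$ gets at least $1$.

Let $S$ consist of the full pairs and of those small pairs that are dominated or lie in at least four empty triples. An empty triple gives $1$ to each of its pairs outside $S$, gives $\frac14$ to each of its pairs in $S$, and gives $\frac34$ to each vertex at which two of its pairs in $S$ meet. This costs at most $3$, and every non-full pair now has at least $1$. A small pair outside $S$ lies in $n-1-s\in\{2,3\}$ empty triples. So it has $s\ge9$ and gets at least $2\ge1+\beta(P)$.

It remains to give $\beta(P)$ to each $P\in S$. Fix a vertex $u$. Let $o_v$ count the proper triples with leg $uv$ and tip $v$, and let $s_v=s(uv)\ge3$. Let $A$ be the set of all $v$ with $uv\in S$ and $o_v\le2$. For $v\in A$, let $u$ give $\frac32(3-o_v)/s_v$ to $uv$. Each $P\in S$ then gets at least $\beta(P)$ from its two ends.

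If $\ell=|A|\le3$, then $u$ spends at most $\frac92$. Otherwise, let $Z$ count the empty triples $uvz$ with $v,z\in A$. Classifying the elements $(v,z)$ of $A^2$ by the triple $uvz$ gives
\[
\ell^2\le 2Z+\sum_{v\in A}\bigl(\min(\ell,s_v)+o_v\bigr).
\]
Since $(3-o_v)/s_v\le(3+\ell-\min(\ell,s_v)-o_v)/\ell$, the vertex $u$ spends at most $\frac92+3Z/\ell\le\frac92+\frac34Z$.
\end{proof}

Next, the edges take charge. Each edge keeps its own $3$ and takes $7/(2d(P))$ from each of its pairs $P$. A closed triple gives $1$ to each of the three edges that its pairs form with its witness.

Now consider a proper triple with leg $uv$, tip $v$, and set of witnesses $I\subseteq N(uv)$. Let $d=d(uv)$, and let $\Gamma$ be the graph that the link of $u$ induces on $N(uv)$. By~\eqref{W}, $I$ is independent in $\Gamma$. Put $d_w=d-\deg_\Gamma(w)$. If $uvw$ is dirty with apex $u$, then $d_w=q$. If $uvw$ lies in a $K_4$, then $w$ is an end of an isolated edge of $\Gamma$. Otherwise $d_w=d$.

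For each $w\in I$, the edge $uvw$ takes a part of what this triple gave to $uv$. It takes $k(d)$ if it lies in a $K_4$, and $h(d_w)$ otherwise. What remains is the \emph{leftover} of the triple at $uv$.

Leftovers are non-negative. Indeed, let $m=|I|$, suppose that $j$ of these edges lie in copies of $K_4$, and put $D=m+j\le\min(d,2m)$. The other witnesses have $d_w\ge D$, so the total taken is at most
\[
(m-j)h(D)+jk(D)=\frac32-\frac1{4D}-\frac j{2D^2}\le mh(m).
\]

The \emph{surplus} $g$ of an edge is its charge minus $12$. A clean edge with codegrees $x,y,z$ takes $h(x)$ exactly $y+z-2$ times, and symmetrically. Its surplus is therefore
\[
g(x,y,z)=\iota(x,y)+\iota(x,z)+\iota(y,z)+\frac1{2x^2}+\frac1{2y^2}+\frac1{2z^2},
\]
where
\[
\iota(x,y)=\frac{(x-y)^2}{xy}\Bigl(\frac32-\frac1{4x}-\frac1{4y}\Bigr).
\]
Each clean edge gives a third of its surplus to each of its pairs. For $d\ge3$ and $\eta=\tilde h(d-1)-\tilde h(d)$,
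\begin{equation}\label{clean}
\tfrac13g(x,y,d)\ge\frac1{2d^2}+(d-x)_+\,\eta .
\end{equation}
To see this, use $\iota(d,z)+\frac1{2z^2}\ge\frac1{2d^2}$ for each codegree $z>d$. If $x<d$, then $\iota(x,d)\ge(d-x)^2\iota(d-1,d)$, one further unused term is at least $\iota(d-1,d)$, and $\iota(d-1,d)\ge\frac32\eta$.

From the proper triples, a dirty edge takes $(p+q-2)h(a)$ at its base, $(a-1)h(q)+(p-1)h(c)$ at $uv$, and the symmetric amount at $uw$. Hence
\[
g=M(p)+M(q)+\rho,\qquad \rho=(p-q)\bigl(h(c)-h(b)\bigr)\ge0,
\]
where $M(q)=\Phi(a,q)+\Psi(q,t)$ and
\[
\Phi(a,q)=\frac7{4a}+(q-1)h(a)+(a-1)h(q)-\frac52,\qquad
\Psi(q,t)=\frac t2+\frac7{2c}+(q-1)h(c)-2 .
\]
In functions of $q$, the letter $c$ always means $q+t$.

\section{The Main Lemma}\label{mainlemma}

Let $\theta=0.8$ if $n=13$, $\theta=0.9$ if $n=14$, and $\theta=\frac{23}{24}<0.96$ if $n\ge15$.

\begin{lemma}[Main Lemma]\label{ML}
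The charges can be moved further so that all are non-negative, every edge has at least $12$, and every pair that is not perfect has at least $\theta$. Perfect pairs lose nothing, and non-full pairs that are not small keep their reserves.
\end{lemma}

\begin{proof}
A non-full pair will give away only its leftovers and, if it is small, $\beta(P)$. By Lemma~\ref{reserve}, it keeps at least $1$. So we need to consider only full pairs and edges that are not clean. The first three claims specify payments by the dirty edges, and the last three show that these payments are affordable.

\begin{claim}\label{spoke}
Let $uv$ be a full pair that is not perfect, lies in no $K_4$, and has $\tau=0$. It reaches $\theta$ if each dirty edge containing it, written as $uvw$ with apex $u$, pays
\[
\kappa=\frac1c\Bigl(\theta-\frac r2+\frac{(a-1)t}{2q}-\eps\Bigr)_+ .
\]
Here $\eps=\frac38$ if $t=1$ and the sibling not containing $uv$ is not thin, and $\eps=0$ otherwise.
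\end{claim}
\begin{proof}
We credit at least $\theta/d$ to each of the $d=d(uv)$ edges containing $uv$. With $I,m,\Gamma$ as above, the leftover of a triple is
\[
\Bigl(\frac12-\sum_{w\in I}\frac1{2d_w}\Bigr)+\sum_{w\in I}\bigl(\tilde h(m)-\tilde h(d_w)\bigr).
\]
Split the $\frac12$ equally among the $d$ edges, and sum the first term over all triples. A clean edge gets a non-negative credit. For a dirty edge $uvw$, the vertex $w$ fails to witness exactly $r$ triples, so the credit is $\frac r{2d}-\frac{(a-1)t}{2qd}$.

For the second term, let $A$ be the set of vertices of $N(uv)\setminus I$ with no $\Gamma$-neighbor in $I$. If $\Gamma$ has no edges, this term is at least $|A|/(2d)$ by~\eqref{hid}. Otherwise put $D=\min(m+|A|,d-1)$. Then $D-m\ge|A|/2$, since $m+|A|=d$ forces an edge of $\Gamma$ inside $A$. All witnesses have $d_w\ge D$. We can therefore credit $\eta$ to each clean edge $uvw$ with $w\in I$, and still have $m(\tilde h(m)-\tilde h(D))\ge\frac{3|A|}{8d}$ left. In both cases, credit $\frac3{8d}$ to $uvw$ for each $w\in A$.

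For at least one of the two choices of tip, $\Gamma$ has an edge. If there is a clean edge, then $d\ge3$. By~\eqref{clean}, its credit, including the third of its surplus, is at least
\[
(d-1)\eta+\frac1{2d^2}=\frac1d-\frac1{4d^2(d-1)}\ge\frac{23}{24d}.
\]

Finally, let $uvw$ have $\eps=\frac38$ and witness $x$, and take $z\in N(wx)\setminus\{u\}$. By Proposition~\ref{sib}, $uvz$ is a non-edge, so it is proper with leg $uv$. By the same proposition, $w\in A$ for this triple. So this edge has the further credit $\eps/d$.
\end{proof}

For a dirty edge with $a\ge3$, put
\[
\Pi=\max\Bigl(\theta-r\lambda(a),\ \frac{\theta t}{t+r}\Bigr),\qquad
\Pi'=\Bigl(0.3t-0.75+\tfrac13(2-r)_+\Bigr)_+ .
\]
Note that $\Pi'\le\Pi$ for $t\le2$.

\begin{claim}\label{K4}
The edges of each $K_4$ reach a total of $48$, and its full pairs reach $\theta$, if each dirty edge whose base lies in a $K_4$ pays $\Pi'$ when $a=3$, and pays $\theta t/(n-6)\le\Pi$ when $a=4$.
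\end{claim}
\begin{proof}
Let $Q$ be a $K_4$. For a pair $P\subset Q$ of codegree $d$, let $d'$ range over the codegrees of the four pairs of $Q$ sharing one vertex with $P$. Exactly $\sigma_0=\sum(d'-2)$ proper triples with leg $P$ have a witness in $Q$. So $Q$ has taken $T(P)=7/d+k(d)\sigma_0$ from $P$, and we need $\sum_PT(P)\ge36$. For $d\le4$, we adjust $T(P)$ so that
\begin{equation}\label{T}
T(P)\ge\sum\bigl(1.5+0.6(d'-d)\bigr)=6+0.6\sigma_0-2.4(d-2).
\end{equation}

If $d=2$, then $\sigma=\sigma_0$ and $T=3.5+1.25\sigma$. Let $Q$ take $\beta(P)$ if $\sigma\le3$, and return $1$ if $P$ is full, in which case $\sigma\ge9$. Then~\eqref{T} holds.

If $d=3$, the third edge $e$ containing $P$ is clean (put $t=0$) or dirty with base $P$. Let $Q$ take all leftovers at $P$ and the payment of $e$. A triple with no witness in $Q$ has leftover $\frac79$, and $k(3)=\frac89$. So before the payment, \eqref{T} fails by at most $\frac{19}{15}-\frac{13}{45}\sigma$. Suppose that $P$ is not full. If $s=4+\sigma+t\le10$, then $Q$ also takes $\beta(P)$. This closes the gap for $t\le2$, and leaves at most $0.05,0.15,0.27,0.37$ for $t=3,4,5,6$. If $s\ge11$, then $\sigma\ge7-t$. In both cases $\Pi'$ suffices. If $P$ is full, then $\sigma\ge8-t$, which is enough to return $\theta$ if $e$ is clean. If $e$ is dirty, then $r$ triples are witnessed only by $Q$, each with leftover $\frac{13}{36}$. Again $Q$ can return $\theta$, since
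\[
\tfrac{13}{45}(8-t)+\tfrac{13}{36}r+\Pi'\ge\tfrac{19}{15}+0.96 .
\]

If $d=4$, then $Q$ returns its excess $0.55+0.0875\sigma_0$ over~\eqref{T}. This is enough for $P$ if it lies in two copies of $K_4$. Otherwise, each triple with no witness in $Q$ has leftover at least $0.65$, so $P$ has at least $0.55+0.0875\sigma$. If $P$ is full, then $\sigma+\tau=n-6\ge7$, and this amount is at least $\theta\sigma/(n-6)$. The dirty edges supply the remaining $\theta\tau/(n-6)$.

If $d\ge5$, then $Q$ returns $1$, and $T(P)$ is the sum of the four terms $\frac7{4d}+k(d)(d'-2)-\frac14$. Such a term is at least $1.5+0.6(d'-d)$ if $d'\le4$, and at least $1.95\,d'/d-\frac14$ if $d'\ge5$.

Each of the $12$ choices of two intersecting pairs of $Q$ now contributes at least $3$ to $\sum_PT(P)$.
\end{proof}

\begin{claim}\label{base}
Let $P$ be a full pair in no $K_4$ with $\tau\ge1$ and $d(P)=a\ge3$. Let $\Lambda$ be its total leftover. It reaches $\theta$ if each dirty edge with base $P$ pays
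\[
\Bigl((\theta-\Lambda)_+\frac t\tau-\frac{\beta(P)}3\Bigr)_+\quad\text{if }a=3,\qquad
\bigl(\theta-\Lambda-\beta(P)\bigr)_+\frac t\tau\quad\text{if }a\ge4 .
\]
This payment is at most $\Pi$.
\end{claim}
\begin{proof}
The first statement follows by summing over these edges. The apex of such an edge fails to witness $\delta=\sigma-(p+q-2)$ proper triples with leg $P$. It is isolated in both graphs $\Gamma$ of $P$, so each of these triples has leftover at least $\lambda(a)$. Thus $\Lambda\ge\delta\lambda(a)$. Also $\tau=t+r-\delta$ and $0\le\delta\le r$. The ratio $(\theta-\delta\lambda(a))t/(t+r-\delta)$ is monotone in $\delta$, so it is at most $\Pi$.
\end{proof}

We need one more rule. Suppose that one edge $e$ of an induced $K_4^-$ has base codegree at least $3$ and strictly larger than those of the two others. Each of these two siblings, of type $(a';p',q';t')$, then pays $e$ as follows.
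\begin{itemize}
\item If $a'=1$, it pays $\frac37$ when $t'\ge6$, pays $\frac13$ when $t'\le5$ and $p'=q'=1$, and pays $\frac7{12}$ otherwise.
\item If $a'\le2$, $t'=1$ and $\max(p',q')\ge3$, it pays a further $\frac14$.
\end{itemize}
By Proposition~\ref{sib}, an edge with $a\ge3$ and $r\le1$, or with $a\ge4$ and $r=2$, is paid by all its thin siblings. It has at least $2-r$ thin siblings for each witness.

Let $R$ be what remains of the surplus of a dirty edge after this rule and after the payments of Claim~\ref{spoke}. Put
\[
U(q)=M(q)-\frac{(a-1)t}{2qc},\qquad F=U(p)+U(q)+\rho .
\]
Then
\begin{equation}\label{side}
M(q)-\kappa=\min\Bigl(M(q),\ U(q)+\frac{r/2-\theta+\eps}{c}\Bigr).
\end{equation}

\begin{table}[ht]
\centering\small
\begin{tabular}{cc|rrrrrr}
$t$&$a$&$q=1$&$2$&$3$&$4$&$5$&$6$\\\hline
1&3&.3333&$-.0973$&$-.0174$&.2387&.5744&.9526\\
1&4&1.1875&.2482&.0416&.0887&.2505&.4737\\
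1&5&2.1000&.6955&.2459&.1275&.1588&.2705\\
1&6&3.0416&1.1944&.5243&.2627&.1861&.2086\\\hline
2&3&.0833&$-.0851$&.1188&.4479&.8318\\
2&4&.8541&.2187&.1529&.2812&.4960\\
2&5&1.6833&.6243&.3322&.3033&.3924\\\hline
3&3&.2083&.1205&.3750&.7391\\
3&4&.9375&.3993&.3923&.5605\\
3&5&1.7250&.7800&.5550&.5707\\\hline
4&3&.4833&.4236&.7001
\end{tabular}
\caption{Values of $U(q)$.}\label{tabU}
\end{table}

\begin{claim}\label{big}
If $a\ge3$, then $R\ge0$, and $R$ covers the payment required by Claim~\ref{K4} or Claim~\ref{base}.
\end{claim}
\begin{proof}
We show that $R\ge\Pi$ outside a finite list of types, which we treat in Case~4.

\medskip\noindent\emph{Case 1: $t\ge2$.}
The siblings pay at least $\frac23(2-r)_+$, and $b,c\ge3$. Hence
\[
R\ge F+\tfrac13(2-r)_+,\qquad
\Pi\le2B+\tfrac13(2-r)_+,\qquad\text{where } B=\max\Bigl(0.48-\lambda(a),\frac{0.48\,t}{t+2}\Bigr).
\]
With $y=a-1-q$, we have
\[
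U(q)=\Phi(a,q)+W-\frac{yt}{2qc},\qquad W=\frac{(t-1)(c-4)}{2c}-\frac{q-1}{4c^2}.
\]
Also $\Phi(a,q)\ge\frac12-\frac7{4a}+\frac{y(y+1)}{aq}$, because four times the difference equals
\[
\Bigl(2-\frac1a-\frac1q\Bigr)\frac{y(y+1)}{aq}+\frac2{a^2}-\frac{y+1}{aq}\ge0 .
\]
The expression $\frac{y(y+1)}{aq}-\frac{yt}{2qc}$ is non-negative for $t\le4$ and is always at least $-\frac18$. Therefore $U(q)\ge\frac12-\frac7{4a}+W$, with a further term $-\frac18$ if $t\ge5$.

As $W$ increases with $q$, this proves $U(q)\ge B$ in the following ranges: $t\ge5$; $t=4$ and $a\ge4$; and $t\le3$, $a\ge5$, $q\ge3$, apart from $(t,a,q)=(2,5,3)$. Moreover, $U$ increases with $q$ for $q\ge a-1$, and it increases with $a$ for $q\le2$. So Table~\ref{tabU} decides all other cases, and $U(q)<B$ only for
\[
(a,t)=(3,2),\ q\le3;\qquad (a,t)=(3,3),\ q\le2;\qquad (a,t)=(4,2),\ q\in\{2,3\}.
\]
Adding $U(p)+\rho$ gives $F\ge2B$ except for the types in Case~4. The closest case is $(4;3,4;2)$, where $F\ge0.481$.

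For $a=3$ and $t\ge3$ we also need $R\ge\Pi'$, that is, $F\ge0.3t-0.75$. This holds because $F\ge0.24$ for $t=3$, $F\ge0.84$ for $t=4$, and $F\ge\frac{(t-1)(t-3)}{t+1}-\frac5{12}$ for $t\ge5$.

\medskip\noindent\emph{Case 2: $t=1$ and $r\ge2$.}
For $t=1$ and $-1\le\zeta\le\frac12$, the function
\[
U(q)+\frac\zeta c=\frac7{4a}+(q-1)h(a)+(a-1)\tilde h(q)+\frac{2a-1+4\zeta}{4c}+\frac1{2c^2}-\frac52
\]
is convex in $q$. For $a\ge4$, comparison with $q=a-2$ and $q=a$ shows that its minimum over the integers is at $q=a-1$. Likewise, $M$ is convex with its minimum at $a-1$ or $a$. Evaluating gives, for $a\ge4$,
\begin{equation}\label{tone}
M(q)\ge\frac12-\lambda(a),\qquad
U(q)+\frac\zeta c\ge\max\Bigl(\frac12-\lambda(a)-\frac1{2a},\ \frac12-\frac2a\Bigr)+\frac\zeta a .
\end{equation}

Let $a\ge4$. We may take $r/2-\theta+\eps\ge0.415$ in~\eqref{side}. Indeed, if $r=2$ and $\eps=0$, then the thin sibling responsible pays at least $\frac13>\frac3{8c}$. By~\eqref{tone} and Table~\ref{tabU}, the value of~\eqref{side} is then at least $\max(0.16,\,0.48-\lambda(a))\ge\Pi/2$. The only exception is $(a,q)=(4,3)$, where it is at least $0.145$. If $p\ne3$, then $\rho\ge0.069$ makes up the difference. If $p=3$, then $r=n-11$ and $\Pi<0.27<0.29\le R$.

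For $a=3$, we have $R\ge F\ge0.32\ge\Pi$ except for the types in Case~4.

\medskip\noindent\emph{Case 3: $t=1$ and $r\le1$.}
Let $j(p)=\frac13$ for $p\le2$, $j(p)=\frac7{12}$ for $3\le p\le5$, and $j(p)=\frac37$ for $p\ge6$. A thin sibling $uwx$ accounts for a payment of at least $j(p)$. This is because it has $t'\le p$. If it has $p'=q'=1$, then $t'=p$, and $uvx$ has type $(a'';p,q;1)$ with $a''\le2$, so $uvx$ pays the further $\frac14$ when $p\ge3$.

Put $J(q)=U(q)-0.96/c+j(q)$ and $K(q)=U(q)-0.46/c$. If $r=0$, both siblings are thin. If $r=1$, we may assume that $uwx$ is thin. Then either $\eps=\frac38$ at $uw$, or $uvx$ pays at least $\frac13$. Thus
\[
R\ge J(p)+J(q)\quad\text{if }r=0,\qquad R\ge J(p)+\frac{0.875}b+K(q)+\rho\quad\text{if }r=1 .
\]

For $a\ge5$, we have
\[
J(q)\ge0.48,\qquad J(p)+\frac{0.875}b\ge0.46+\frac{0.96}a,\qquad K(q)\ge\frac12-\lambda(a)-\frac{0.96}a .
\]
The third bound follows from~\eqref{tone}. The first two follow from Table~\ref{tabU} and convexity if $a\le6$, from monotonicity in $a$ if the argument is at most $2$, and from~\eqref{tone} otherwise. Hence $R\ge\Pi$.

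For $a\in\{3,4\}$, we have $p+q\ge12-a-r$. Table~\ref{tabU} and convexity give $R\ge0.96$ if $r=0$, and $R\ge0.65$ if $r=1$. Again $R\ge\Pi$.

\medskip\noindent\emph{Case 4: the remaining types.}
Up to exchanging $p$ and $q$, these are $(4;3,3;2)$ and the types below. We list bounds for $n=13$. They remain valid for larger $n$, since $r/2-\theta$ increases and $\Pi$ is largest at $n=13$.
\begin{center}\small
\begin{tabular}{c|ll||c|ll||c|ll}
type&$R\ge$&$\Pi\le$&type&$R\ge$&$\Pi\le$&type&$R\ge$&$\Pi\le$\\\hline
$(3;2,2;1)$&.138&.134&$(3;1,2;2)$&.92&.229&$(3;1,2;3)$&.93&.343\\
$(3;2,3;1)$&.248&.16&$(3;2,2;2)$&.329&.267&$(3;2,2;3)$&.52&.4\\
$(3;3,3;1)$&.131&.2&$(3;2,3;2)$&.41&.32&$(3;2,3;3)$&.61&.48\\
$(3;3,4;1)$&.38&.267&$(3;3,3;2)$&.3177&.4&$(4;2,2;2)$&.78&.32\\
$(3;1,1;2)$&1.5&.2&$(3;1,1;3)$&1.26&.3&$(4;2,3;2)$&.53&.4
\end{tabular}
\end{center}
Only the three types with $p=q=3$ need more. For them we use the actual payments of Claim~\ref{base}, where $\sigma=4+\delta$ and $\beta(P)=(3-\frac32\delta)_+/(n-1)$.
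\begin{itemize}
\item Type $(3;3,3;1)$ pays at most $(\frac\theta{n-9}-\frac1{n-1})_+<0.117$ if $\delta=0$, and less than $0.124$ if $\delta\ge1$.
\item Type $(3;3,3;2)$ with $n=13$ pays at most $0.4-\frac1{12}<0.3167$ if $\delta=0$, and less than $0.25$ otherwise. For $n\ge14$, we have $R\ge0.47$ and $\Pi\le0.36$.
\item Type $(4;3,3;2)$ has $R\ge0.85>\Pi$ for $n=13$, and $R\ge0.52>\Pi$ for $n\ge15$. For $n=14$, we have $R\ge0.345$, and it pays at most $0.335,0.298,0.223$ for $\delta=0,1,2$.
\end{itemize}
Under Claim~\ref{K4}, the first two types pay nothing, and the third pays $0.225$ when $n=14$.
\end{proof}

\begin{claim}\label{two}
Let $P$ be a base of codegree $2$. The dirty edges with base $P$ can reach $12$, and $P$ can reach $\theta$ if it is full.
\end{claim}
\begin{proof}
For such an edge put $x=b+c$. We first show that $R\ge\psi(x)$, where
\[
\begin{array}{c|ccccc}
x&\le8&9,10&11&12,13&\ge14\\\hline
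\psi(x)&-\frac5{12}&0&0.48&0.96&1.38
\end{array}
\]
Here $U(q)=\frac c2+\frac4c+(q-1)h(c)+\frac{3q}{16}+\tilde h(q)-\frac{69}{16}$, which increases with $q$, and $U(1)=\frac c2+\frac4c-\frac{27}8$. In each evaluation below, we subtract the possible payment of $\frac14$ to a sibling.

If $x\le9$, then $r\ge t+2$, so nothing is paid to the spokes. Evaluating $g$ shows that $R<0$ requires $p,q,t\le2$. In that case $R\ge-\frac5{12},-\frac19,-\frac29$ for $p+q=2,3,4$, respectively.

Let $x\ge10$ and $r\ge2$. We use the bound $U(p)+U(q)$, which by monotonicity needs to be evaluated only for $x\le14$ and for $p=q=1$. It gives $\psi(x)$ except for $(p,q;t)=(1,1;4)$, $(1,2;4)$, $(2,2;4)$, $(1,1;5)$. For these, \eqref{side} with $n\ge13$ gives $R\ge0.53$, $0.78$, $1.05$, $0.98$.

If $r\le1$, then $p+q+t\ge10$, and we use the bound $U(p)+U(q)-0.96(\frac1b+\frac1c)$. It needs to be evaluated only for $p+q+t=10$ and for $p=q=1$, and it gives $R\ge1.69$.

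Now let $\delta=\sigma(P)-(p+q-2)$. Each of the $\delta$ triples not witnessed by the apex has leftover $\frac9{16}$, and no triple is counted for both edges containing $P$. Thus $R+\frac9{16}\delta\ge\psi(x+\delta)=\psi(\sigma+2+2t)$.

If $P$ is full, then $\sigma+\tau\ge9$. With one dirty edge, the argument of $\psi$ is at least $12$. With two, the arguments sum to at least $22$. In both cases, at least $0.96$ is left for $P$.

Suppose that $P$ is not full and an edge has $R<0$. If $\delta\ge1$, the leftover covers this deficit. If the other edge has at least four witnesses, then it has $R\ge0.48$ and covers the deficit. Otherwise $\sigma=p+q-2\le2$ and $s(P)\le8+\sigma$, so $P$ is small. For $\sigma=0,1,2$ we get $\beta(P)\ge\frac98,\frac56,\frac35$, which covers two such deficits.
\end{proof}

\begin{claim}
A thin edge can reach $12$, and its base $P$ can reach $\theta$ if it is full.
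\end{claim}
\begin{proof}
Here $\sigma=p+q-2$, $s=p+q+t$, and $g=\frac54\sigma-\frac32+\Psi(p,t)+\Psi(q,t)+\rho$.

If $s\le10$, then $P$ is not full and $r\ge2$, so the edge pays only its siblings. For $\sigma\le1$ it takes $\beta(P)$, and $g+\beta(P)$ is at least
\[
\begin{array}{c|cccccccc}
t&1&2&3&4&5&6&7&8\\\hline
\sigma=0&2&1.08&1.05&1.4&1.95&2.62&3.37&4.17\\
\sigma=1&2.22&1.76&1.93&2.39&3.01&3.73&4.5
\end{array}
\]
For $\sigma\ge2$, we have $g\ge1$ if $t=1$, and $g\ge t-3+\frac7{t+1}$ otherwise. These amounts cover the payments.

If $s\ge11$, then $g\ge s-\frac{15}2+\frac7{t+1}$. The spokes cost at most $\frac2{t+1}$, and the siblings cost at most $\max(\frac{35}{12},\frac{3t}7)$. Since $t\le s-2$, we get $R\ge0$ for $s=11$, and $R\ge1$ for $s\ge12$ unless $(s,t)=(12,10)$. In that case $R\ge0.66$ and $\beta(P)=\frac34$. A full base has $s\ge12$, so it reaches $\theta$.
\end{proof}

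Every full pair that is not perfect is covered by one of these claims. This proves Lemma~\ref{ML}.
\end{proof}

\section{From one pair to the partition}\label{partition}

Let $f(n)$ be the number of edges of $J_n$, and put $\Delta_n=\frac12(n^3+8n)-12f(n)$. Expanding $(i+j+k)^3$ shows that these are the numbers in Theorem~\ref{exno}. For $n=13,\dots,26$, they are
\[
22.5,\ 36,\ 31.5,\ 48,\ 52.5,\ 36,\ 61.5,\ 72,\ 58.5,\ 96,\ 115.5,\ 108,\ 136.5,\ 144 .
\]
By induction, $\Delta_n\le n^2/2$ for $n\ge9$, and so $\Delta_n\le\frac16(n^2+2)+n+1$ for $n\ge27$. Put $\theta^*=\frac12+\Delta_n/\binom n2$. For all $n\ge13$, we obtain
\[
\theta^*<\theta,\qquad \theta^*\le\tfrac{22}{23},\qquad \theta^*\le0.9\ \text{ if }n\le21,\qquad\theta^*\le0.8\ \text{ if }n\in\{13,15\}.
\]

A \emph{cherry} is a path with two edges. The first step of the next proof is a standard bipartite form of de Caen's inequality~\cite{dC}.

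\begin{proposition}\label{cherry}
Let a bipartite graph have $p$ rows, $q\ge p$ columns, and $m\le pq-2(q-1)$ edges. Let $x$ and $y$ be the minimum row and column degrees. Then the number of cherries plus $E=x(q-1)+y(p-1)$ is at most $\frac m2(q+\frac mq)$.
\end{proposition}
\begin{proof}
Let $r_i,c_j$ be the degrees, and pad the incidence matrix $(a_{ij})$ with zero rows to size $q\times q$. Expanding $\sum(a_{ij}-r_i/q-c_j/q+m/q^2)^2\ge0$ gives $\sum r_i^2+\sum c_j^2\le m(q+m/q)$. This suffices if $E\le m$.

Otherwise put $\bar m=pq-m$. Summing $(r_i-x)(q-r_i)\ge0$ over the $p$ rows gives $\sum r_i^2\le qm-x\bar m$. Likewise $\sum c_j^2\le pm-y\bar m$. So twice our quantity is at most
\[
(p+q-2)m-E\Bigl(\frac{\bar m}{q-1}-2\Bigr)\le m\Bigl(p+q-\frac{\bar m}q\Bigr)=m\Bigl(q+\frac mq\Bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{blow}
For $n\ge13$, every extremal $C_5^-$-free $3$-graph $G$ is a blow-up of an edge whose part sizes satisfy $4\le x\le y\le z\le2x$.
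\end{lemma}

\begin{proof}
By~\eqref{total} and Lemma~\ref{ML}, the average final charge of a pair is at most $\theta^*$. Let $v_1v_2$ be a pair of minimum charge $\chi\le\theta^*$. It is perfect.

Let $X_3=N(v_1v_2)$. Let $X_1$ consist of $v_1$ and all $z$ for which $v_1v_2z$ is proper with tip $v_2$, and define $X_2$ symmetrically. These sets partition the vertices. Let their sizes be $n_1,n_2$ and $d=|X_3|$. Put $l=\min(n_1,n_2)$ and $L=\max(n_1,n_2)$, and let $\gamma$ be the largest difference between two of the three sizes.

For $w\in X_3$, we have $N(v_2w)\subseteq X_1$ and $N(v_1w)\subseteq X_2$. Put
\[
\mu(w)=n_1+n_2-d(v_1w)-d(v_2w),\qquad \mu=\sum_{w\in X_3}\mu(w),\qquad Y=\{w\in X_3:\mu(w)=0\}.
\]
Let $D=|Y|\ge d-\mu$ and $I=\frac d3g(n_1,n_2,d)$. Every proper triple with leg $v_1v_2$ has at least $D$ witnesses. So~\eqref{hid} and~\eqref{clean} give
\begin{equation}\label{chi}
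\chi\ge\frac{\omega\mu}d+\frac1{2d}+\frac Dd\Bigl(I-\frac1{2d}\Bigr),\qquad \omega=\frac32-\frac1{4\max(D,1)}-\frac1{4d},
\end{equation}
for $d\ge3$. For every $d$, the same count gives $\chi\ge\min(1,I)$, so $I\le\theta^*$.

\begin{claim}\label{sizes}
The sizes $x\le y\le z$ of the parts satisfy $4\le x$ and $z\le2x$. Further, $\mu\le d-3$. Finally, $\mu+\gamma\le d-2$, unless $\gamma=2$ and $(d,\mu)\in\{(4,1),(5,2)\}$.
\end{claim}
\begin{proof}
If $x\le3$ and $z\ge6$, then $I\ge\frac x3g(x,y,z)>1$. The sizes $3,5,5$ give $n=13$ and $I>0.82$. So $x\ge4$. By Cauchy--Schwarz,
\[
g(x,y,z)\ge\frac{11}8\cdot\frac{\gamma^2}z\Bigl(\frac1x+\frac1{x+z}\Bigr).
\]
With $I<1$, this gives $\gamma\le x$, and then
\begin{equation}\label{I}
I\ge\frac{0.6\gamma^2}{d+\gamma}\ge\frac{0.48\gamma}d .
\end{equation}
For $d\le8$, evaluating $g$ gives the following lower bounds on $I$.
\[
\begin{array}{c|ccccc}
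d&4&5&6&7&8\\\hline
\gamma=1&.28&.23&.20&.17&.16\\
\gamma=2&.55&.47&.42&.37&.33\\
\gamma=3&.99&.87&.78&.71&.65\\
\gamma\ge4&1&1&1&1&1
\end{array}
\]

If $\mu\ge d-1$, then~\eqref{chi} gives $\chi>1$. Let $\mu=d-2$. For $d\ge6$ we get $\chi>0.97$. For $d=5$, we have $n\le21$ and $\chi>0.94$, unless $\gamma=0$, where $n=15$ and $\chi>0.89$. For $d=4$, we get $\chi>0.99$ if $\gamma=2$, and $\chi>0.85$ if $\gamma=1$. This leaves only $d=4$, $n_1=n_2=5$. There, every edge $v_1v_2w$ with $\mu(w)\le1$ has surplus at least $0.21$, which gives $\chi>0.91$ for both $D=2$ and $D=3$. All these bounds exceed $\theta^*$. Hence $\mu\le d-3$ and $\omega\ge\frac{17}{12}-\frac1{4d}$.

Now let $\gamma\ge2$ and $\mu\ge d-1-\gamma$, outside the two stated exceptions. For $d\le8$, the table and~\eqref{chi} give $\chi>0.98$, except for $(d,\gamma,\mu)=(6,2,3)$, where $\chi>0.93$. In that case either $n\le21$, or $n_1=n_2=8$, $I>0.53$ and $\chi>0.99$. For $d\ge9$, we get
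\[
\chi\ge1.38-\frac{\gamma+1}d\Bigl(1.38-\frac{0.6\gamma^2}{d+\gamma}\Bigr)\ge0.96 .
\]
The last inequality reads $0.42d^2-(0.96\gamma+1.38)d+\gamma(\gamma+1)(0.6\gamma-1.38)\ge0$. This quadratic in $d$ has both roots below $9$ if $\gamma\le3$, and no real root if $\gamma\ge4$.
\end{proof}

Following~\cite{LMP}, call an edge \emph{funky} if it meets exactly two parts, and a non-edge \emph{funky} if it meets all three. Let there be $\varphi_1$ funky edges and $\varphi_2$ funky non-edges. Switching all of them gives a $C_5^-$-free $3$-graph, so $\varphi_1\ge\varphi_2$. We show that both numbers vanish.

For a vertex $z$, let $F_z$ be the bipartite graph of the pairs that form a funky non-edge with $z$. Thus $e(F_{v_1})+e(F_{v_2})=\mu$. Applying~\eqref{W} to the triple $yy'z$ gives the following, for distinct $x,y,y',z$.
\begin{equation}\label{O}
\parbox{0.8\textwidth}{If $xyy'$ is an edge, and $y,y'$ have a common neighbor other than $x$ in the link of $z$, then $xyz$ and $xy'z$ are non-edges.}
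\end{equation}

Every funky edge in $X_2\cup X_3$ is a cherry of $F_{v_1}$. Indeed, in the link of $v_1$, two vertices of $X_2$ have the $D\ge3$ common neighbors in $Y$. Two vertices of $X_3$ have the common neighbor $v_2$, and they form no edge with $v_2$ because $v_1v_2$ is perfect. The same applies to $X_1\cup X_3$. So at most $\binom\mu2$ funky edges meet $X_3$, and none meets $Y$.

Choose $w_0\in Y$ minimizing $m=e(F_{w_0})$.

\begin{claim}\label{m}
We have $m\le2(L-1)$, and $m\le L+1$ if $l=4$.
\end{claim}
\begin{proof}
Let $x_1x_2w$ be a funky non-edge with $x_i\in X_i$ and $w\in Y$. Then $x_i\ne v_i$. No funky edge meets $Y$, so there is no witness at $w$, and a witness $y$ at $x_1$ would lie in $X_2$. But then the edges $x_1x_2y$ and $x_1yw$ contradict~\eqref{O}. By symmetry, $x_1x_2w$ is empty.

The pair $x_1w$ lies in no $K_4$. It is a leg of the proper triples $x_1wv_1$ and $x_1ww'$ for $w'\in Y\setminus\{w\}$, so it is not small. The same holds for $x_2w$. By Lemma~\ref{reserve}, the pairs between $Y$ and $X_1\cup X_2$ have total charge at least $2Dm$.

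Every pair inside a part lies in a triple with a witness at the third vertex. So it is not perfect, and its charge exceeds $\theta^*$. Hence the pairs between different parts have average charge at most $\theta^*$, and
\[
2Dm+\chi\bigl(n_1n_2+(d-D)(n_1+n_2)\bigr)\le\theta^*\bigl(n_1n_2+d(n_1+n_2)\bigr).
\]
With $\bar n=(n_1+n_2)/2$ and $\xi=1-D/d$, this gives
\[
\frac m{\bar n}\le\theta^*+\frac{\theta^*-\chi}{1-\xi}\Bigl(\frac{\bar n}{2d}+\xi\Bigr).
\]
By~\eqref{chi}, $\chi\ge1.35\xi+(1-\xi)I$. Put $\zeta=\xi+\frac\gamma{2d}$. Using~\eqref{I},
\[
\frac{\theta^*-\chi}{1-\xi}\le0.96-I-\frac{0.39\xi}{1-\xi}\le1.09-0.96\zeta .
\]
Therefore $m/\bar n\le0.96+(1.09-0.96\zeta)(\frac12+\zeta)<1.61$. Since $m$ is an integer and $L\ge4$, we get $m\le2(L-1)$.

If $l=4$, then $1\le\gamma\le2$, $\theta^*\le0.9$ and $I\ge0.28$. So $m/\bar n\le0.9+(0.62-0.45\xi)(\frac58+\xi)<1.36$, and $m\le L+1$.
\end{proof}

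Suppose first that $e(F_w)\le l-2$ for some $w\in X_3$. In each part, choose a vertex $z$ minimizing $e(F_z)$. By Claim~\ref{sizes}, $\mu\le\min(l,d)-2$. So in the link of each chosen $z$, any two vertices of one of the other parts have two common neighbors. By~\eqref{O}, every funky edge is a cherry of one of these three graphs $F_z$. Hence
\[
\varphi_1\le\frac{\varphi_2}2\Bigl(\frac\mu l+\frac{l-3}d\Bigr).
\]
The bracket is less than $2$. This is clear for $l\le d$, and follows from $\mu+\gamma<d$ otherwise. Thus $\varphi_1=\varphi_2=0$.

Now suppose that $e(F_w)\ge l-1$ for all $w\in X_3$. Then
\begin{equation}\label{phi2}
\varphi_2\ge(d-\mu)m+\mu(l-1).
\end{equation}
We claim that, for each $w\in X_3$, the number of funky edges in $X_1\cup X_2$ is at most
\begin{equation}\label{each}
\frac{L+1}2\,e(F_w)+\mu(w)m+\binom{\mu(w)}2 .
\end{equation}
We may assume that $e(F_w)\le m$, as otherwise the bound for $w_0$ is stronger. Let $Z$ be the set of the $\mu(w)$ vertices of $X_1\cup X_2$ outside $N(v_1w)\cup N(v_2w)$, and let $F'=F_w-v_1-v_2$. Write a funky edge in $X_1\cup X_2$ as $xyy'$, with $y,y'$ in the same part.

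If $x\notin\{v_1,v_2\}$, then the edge is a cherry of $F_{w_0}$ by~\eqref{O}. So at most $\mu(w)m$ such edges have $y$ or $y'$ in $Z$. The others are cherries of $F'$, again by~\eqref{O}.

If $x\in\{v_1,v_2\}$, then $y,y'\notin\{v_1,v_2\}$. At most $\binom{\mu(w)}2$ such edges have $y,y'\in Z$. For each of the others, \eqref{O} shows that every other vertex in the part of $x$ is adjacent in $F'$ to $y$ or $y'$. Choosing a vertex of minimum degree on each side of $F'$, we see that there are at most $E$ of these edges, with $E$ as in Proposition~\ref{cherry}. That proposition applies to $F'$ by Claim~\ref{m}, and it gives~\eqref{each}.

Sum~\eqref{each} over $w$, and add the funky edges meeting $X_3$. This gives
\[
d\varphi_1\le\frac{L+1}2\varphi_2+\mu m+(d+1)\binom\mu2 .
\]
Put $A=2d-L-1\ge d-1-\gamma\ge\max(\mu,1)$. From $\varphi_1\ge\varphi_2$ and~\eqref{phi2}, we get
\[
A(d-\mu)m+A\mu(l-1)\le2\mu m+(d+1)\mu(\mu-1).
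\]
However, $A(d-\mu)>2\mu$. Also, by Claim~\ref{sizes},
\[
A(l-1)\ge(d-1)(d-1-\gamma)\ge(d+1)(\mu-1).
\]
Here the first inequality holds because both factors are at least $d-1-\gamma$, and their sum is at least $2d-2-\gamma$. This contradiction proves Lemma~\ref{blow}.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{exno}}\label{proofs}

\begin{lemma}\label{nine}
Theorem~\ref{main} holds for $n=9$.
\end{lemma}
\begin{proof}
Let $G$ be $C_5^-$-free with $9$ vertices and $e\ge30$ edges. By~\eqref{W}, the link of a vertex outside a star induces a matching on the leaves of that star. Suppose that $G-y$ is a star with center $z$. If $yxx'$ is an edge with $x,x'$ leaves, then $N(yz)\subseteq\{x,x'\}$ by~\eqref{W}. So $y$ has degree at most $7$, and $e\le28$. By Proposition~\ref{eight}, every degree is therefore at least $e-20$. It follows that $e=30$ and $G$ is $10$-regular.

Suppose that $Q=\{u,v,w,x\}$ induces a $K_4^-$ with apex $u$. Let $e_i$ count the edges with exactly $i$ vertices in $Q$. Counting degrees and edges gives $e_1=31-2e_2$ and $e_2=4+e_0$.

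The \emph{rank} of a vertex outside $Q$ is the number of pairs of $Q$ with which it forms an edge. Let $k_i$ vertices have rank $i$. By Proposition~\ref{sib}, a vertex of rank at least $2$ uses only pairs containing $u$. Hence
\[
e_1=21+2k_0-2k_2-4k_3,\qquad 2k_2+3k_3\le7 .
\]
Give each pair $yz$ outside $Q$ the \emph{label} $N(yz)\cap Q$, whose size is its \emph{weight}. The weights sum to $e_1$. By~\eqref{W}, if $z\in N(uv)$, then the label lies in $\{u,v\}$ or in $\{w,x\}$. If $z\in N(vw)$, then it lies in $\{v,w,x\}$ or in $\{u,x\}$. In particular, pairs at a vertex of rank at least $2$ have weight at most $1$.

By~\eqref{W}, a triangle outside $Q$ has weight at most $8$. If its weight exceeds $6$, then two of its labels, say those of $yz$ and $yz'$, share three vertices. In that case $z$ and $z'$ have rank $0$. Otherwise, say, $z\in N(vw)$, and $vwy$ has the witnesses $z$ at $v$ and $z'$ at $y$.

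Let $k=k_2+k_3\le3$, and consider the $5-k$ vertices of rank at most $1$.
\begin{itemize}
\item If $k=0$, then $k_0\le1$ since $e_2\ge4$. All triangles have weight at most $6$, so $e_1\le20$, a contradiction.
\item If $k=1$, these vertices span weight at least $13+2k_0$. But they span at most $16$, and at most $12$ if $k_0\le1$.
\item If $k=3$, then $k_3\le1$, and the remaining pair has weight at least $4+2k_0$, which is impossible.
\item If $k=2$, the remaining triangle has weight at least $6+2k_0+2k_2$. So $k_0=k_2=0$, and all seven pairs at the two vertices $z,z'$ of rank $3$ have weight $1$. By~\eqref{W}, the label of $zz'$ is $\{u\}$. The ten edges at $u$ now form a star with leaves $v,w,x,z,z'$. Each remaining vertex forms edges with three pairs of leaves, and these cannot be a matching.
\end{itemize}

So there is no induced $K_4^-$. Hence the triangles in each link are edge-disjoint, and no triple is closed. Let $D(u)$ count the pairs at distance two in the link of $u$. Then $\sum_uD(u)\le\binom93-30=54$.

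Suppose that the link of $u$ has a triangle with $j$ edges leaving it. These edges give $2j$ pairs at distance two, and the other five vertices span $7-j\le6$ edges. If $j=2$, these five vertices contain at least three further such pairs. If $j=1$, they contain four, and the leaving edge gives one more. So $D(u)\ge6$, and $D(u)\ge7$ if $j\le2$.

Suppose that the link of $u$ is triangle-free. For each non-isolated vertex $y$, the number of ends of walks of length two from $y$ is at least the average degree of its neighbors. Therefore
\[
2D(u)+8\ge\sum_{yy'}\Bigl(\frac{d(uy)}{d(uy')}+\frac{d(uy')}{d(uy)}\Bigr)\ge20,
\]
where the sum is over the edges of the link. Equality requires every component to be a balanced complete bipartite graph, so the link is then $K_{3,3}\cup K_2$.

It follows that $D(u)=6$ for all $u$. At most five edges meet a $K_4$ in exactly two vertices, so one of its vertices would have $j\le2$. Hence there is no $K_4$, and all links are $K_{3,3}\cup K_2$. Take an edge $uvw$ with $d(uv)=3$. Then $N(uv),N(uw),N(vw)$ partition the vertices into three sets of size $3$. The links of $u,v,w$ and~\eqref{O} exclude all funky edges, so $G=J_9$.
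\end{proof}

\begin{lemma}\label{twelve}
Theorem~\ref{main} holds for $10\le n\le12$.
\end{lemma}
\begin{proof}
Let $G$ be extremal, and let $y$ have minimum degree. Then $G-y$ has at least $\lceil\frac{n-3}nf(n)\rceil=f(n-1)$ edges, so inductively $G-y=J_{n-1}$. For $n=10,11,12$, the degree of $y$ is at least $12,15,19$. The parts of $J_{n-1}$ contain only $9,12,15$ pairs.

Call an edge in the link of $y$ \emph{crossing} if it joins two parts. By~\eqref{O}, an end of a crossing edge has no neighbor in its own part. By~\eqref{W}, two crossing edges that join different pairs of parts intersect. If there are two such edges, then the crossing edges form a star or a triangle. They then exclude at least as many pairs inside the parts as there are crossing edges, and the degree of $y$ is too small.

So the crossing edges all join the same two parts, say $X_2$ and $X_3$, and there is at least one. If they miss $i\le3$ vertices of $X_2$ and $j\le3$ vertices of $X_3$, then the link has at most
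\[
(|X_2|-i)(|X_3|-j)+\tbinom i2+\tbinom j2\le|X_2||X_3|
\]
edges in $X_2\cup X_3$. Equality requires $i=j=0$. By extremality, $G$ is a blow-up of an edge with $y$ in the first part. The unbalanced sizes $5,3,3$ and $5,4,3$ allow only $53<f(11)$ and $71<f(12)$ edges. Thus $G=J_n$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{exno}]
By Proposition~\ref{eight} and Lemmas~\ref{nine} and~\ref{twelve}, we may assume that $n\ge13$. By Lemma~\ref{blow}, an extremal $G$ is a blow-up of an edge with part sizes $4\le x\le y\le z\le2x$. Its parts are extremal, so by induction they induce $J_x,J_y,J_z$.

We balance the parts by the usual exchange argument, as in~\cite{LMP,HZ}. Let $\delta_j=f(j)-f(j-1)$. For $k\ge3$,
\[
\delta_{3k+1}=k^2+\delta_{k+1},\qquad \delta_{3k+2}=k(k+1)+\delta_{k+1},\qquad \delta_{3k+3}=(k+1)^2+\delta_{k+1}.
\]
Together with $(\delta_4,\dots,\delta_{10})=(3,2,4,5,6,9,12)$, this gives $\delta_{j+1}-\delta_j\le j/2$ for all $j\ge4$. If $z\ge x+2$, then changing the sizes to $x+1,y,z-1$ gains
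\[
y(z-x-1)-(\delta_z-\delta_{x+1})\ge(z-x-1)\Bigl(y-\frac{z-1}2\Bigr)>0
\]
edges. So the parts are balanced, and $G=J_n$. Theorem~\ref{exno} is the formula for $f(n)$ from Section~\ref{partition}.
\end{proof}

\end{document}
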